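\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{The critical exponents in the XY phase of the \\
anisotropic Spin-1 Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Haldane predicted in 1983 that antiferromagnetic Heisenberg chains of
integer spin are massive\cite{haldane}, and a computer-assisted proof for
spin 1 has recently been announced\cite{gap}. A sufficiently strong
easy-plane anisotropy closes the gap and produces a massless XY phase,
which extends down to the ferromagnetic point. The exponents of this phase
are known exactly only for spin 1/2. We consider the XXZ chain
\be
\label{H}
{\cal H}=\sum_{j=1}^{L}\left(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y
+\lambda S_j^zS_{j+1}^z\right),\qquad \lambda=-\cos\mu .
\ee
Our main interest is $S=1$, but we keep the spin $S$ arbitrary.

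The XY phase is described by a Gaussian theory with $c=1$, whose bulk and
surface dimensions
\be
\label{xnm}
x^{(b)}_{n,m}=n^2x_p+\frac{m^2}{4x_p},\qquad x^{(s)}_n=2n^2x_p
\ee
are fixed by one function $x_p(\lambda)$. On the basis of finite-size
spectra, Alcaraz and Moreo\cite{moreo} conjectured that
\be
\label{conj}
x_p=\frac{\mu}{4\pi S},\qquad -1\le\lambda\le0 .
\ee
For $S=1$ this makes $x^{(b)}_{0,1}$ marginal at $\lambda_c=0$, where the
Haldane phase should then begin. After Yajima and Takahashi\cite{yt} had
obtained $\lambda_c\approx0.07$, Malvezzi and Alcaraz\cite{ma} studied
$x^{(s)}_1$ by the density matrix renormalization group. They concluded
that $\lambda_c=0$, and took this as support for (\ref{conj}).

Later work made the value $\lambda_c=0$ independent of the conjecture.
Kitazawa, Nomura and Okamoto\cite{kno} obtained it by level spectroscopy,
and Kitazawa, Hijii and Nomura\cite{khn} traced it to a hidden SU(2)
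symmetry. Formula (\ref{conj}) has remained a benchmark for numerical
work\cite{det}, and its leading behavior at $\lambda\to-1$ is that of
classical spin-wave theory. There is a standard reason to doubt it close to
$\lambda=0$: if the marginal coupling is nonzero there, as the logarithms
found in ref.~\cite{ma} indicate, the Kosterlitz-Thouless flow gives $x_p$
a square-root singularity. That argument needs numerical input, however,
and says nothing about the rest of the phase. We know of no analytic
calculation of the corrections to (\ref{conj}) at fixed $S>1/2$.

Here we calculate the first two of them. At fixed $S$ and for $\mu\to0$ we
find
\be
\label{main}
x_p=\frac{\mu}{4\pi S}\left[1-\frac{\mu^2}{24}\Big(1-\frac1{4S^2}\Big)
+\frac{\mu^3}{24\pi S}\Big(1-\frac1{2S}\Big)\Big(1-\frac3{2S}\Big)
+O(\mu^4)\right].
\ee
The conjecture therefore fails for every $S>1/2$. In particular, for spin 1,
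\be
\label{one}
x_p=\frac{\mu}{4\pi}\left[1-\frac{\mu^2}{32}-\frac{\mu^3}{96\pi}
+O(\mu^4)\right].
\ee
The coefficients are exact in $S$ and involve no numerical input. The
derivation is one of perturbative field theory and is not a mathematical
proof. It assumes the Gaussian description (\ref{xnm}), which is part of the
conjecture being tested, and the usual derivative expansion about the
isotropic ferromagnet. The method of fixing higher-derivative terms of the
Landau-Lifshitz theory from magnon data is taken from
refs.~\cite{krt,rtt}, where it was applied to isotropic chains.

Rotating every second spin by $\pi$ about the $z$ axis brings (\ref{H}) to
the form
\be
\label{Hf}
{\cal H}=-\sum_j{\bf S}_j\cdot{\bf S}_{j+1}
+(1-\cos\mu)\sum_jS^z_jS^z_{j+1}.
\ee
Let $e(M,q)$ be the energy density of the uniform state with magnetization
density $M$ and phase gradient $q$. Subscripts on $e$ denote derivatives at
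$M=q=0$. In a Gaussian phase the sound velocity is
$v=\sqrt{e_{MM}e_{qq}}$\cite{fluid}. The lowest level with $\sum S^z_j=n$
lies $n^2e_{MM}/2L=2\pi vn^2x_p/L$ above the ground state, so that
\be
\label{xe}
x_p=\frac1{4\pi}\sqrt{\frac{e_{MM}}{e_{qq}}}\ .
\ee

For small $\mu$ the spins vary on the scale $1/\mu$. We describe them by a
unit vector ${\bf n}=(\sqrt u\cos\phi,\sqrt u\sin\phi,z)$, where $u=1-z^2$.
The field $Sz$ is canonically conjugate to $\phi$, and the leading
Hamiltonian density is
\be
\label{h0}
h_0=\frac{S^2}2\left({\bf n}'^2-\mu^2u\right),\qquad
{\bf n}'^2=\frac{z'^2}u+u\phi'^2 ,
\ee
a prime denoting the derivative along the chain. If lengths are measured in
units of $1/\mu$ and times in units of $1/S\mu^2$, the action is $S/\mu$
times an expression without parameters. Each loop thus costs a factor of
order
\be
g=\frac{\mu}{\pi S},
\ee
which is small even for $S=1$. Lattice corrections to $h_0$ come in powers
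of $\mu^2$. Phase slips are exponentially small in $S/\mu$ and do not
affect the series.

A direct calculation of (\ref{main}) would require three loops. We avoid it
by comparing (\ref{Hf}) with a reference chain ${\cal H}_{\rm ref}$. This is
the spin-1/2 chain of the same form, with exchange constant $8S^3$, lattice
spacing $a$ and anisotropy $\cos\gamma$, where
\be
a=\frac1{2S},\qquad \gamma=a\mu .
\ee
It has the same spin per unit length as (\ref{Hf}) and the same $h_0$. Its
exact exponent\cite{lp} is $x_p=\gamma/2\pi=\mu/4\pi S$, which is precisely
(\ref{conj}). All the loops of $h_0$ are therefore already contained in
(\ref{conj}). What remains is the effect of the difference between the two
effective Hamiltonians, which is of relative order $\mu^2$. Through relative
order $\mu^3$ we need this difference only to first order and to one loop.

Let us list the terms it can contain. Those with time derivatives are
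removed by field redefinitions, using the equation of motion of $h_0$. The
rest must be invariant under reflection of the chain, time reversal,
rotations about the $z$ axis and the rotation by $\pi$ about the $x$ axis.
Moreover, the anisotropy in (\ref{Hf}) is a tensor with two $z$ indices, so
a term proportional to $\mu^{2j}$ has at most $2j$ such indices. We drop
constants and total derivatives, and use
$({\bf n}\times{\bf n}')_z^2=u\,{\bf n}'^2-z'^2$. Seven terms are left:
\be
\label{seven}
\mu^4u,\quad \mu^2{\bf n}'^2,\quad {\bf n}''^2;\qquad
\mu^4u^2,\quad \mu^2u\,{\bf n}'^2,\quad \mu^2z'^2,\quad ({\bf n}'^2)^2 .
\ee

The first three are fixed by the energy $E(k)$ of one magnon above the fully
polarized state, to which the last four do not contribute. For our two
chains this energy is $2S(\cos\mu-\cos k)$ and $8S^3(\cos a\mu-\cos ak)$.
Both begin with $S(k^2-\mu^2)$ and vanish at $k=\mu$. At the next order they
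therefore differ by $k^2-\mu^2$ times a linear combination of $k^2$ and
$\mu^2$.

We remove this difference by rescaling ${\cal H}_{\rm ref}$ and adding to it
a multiple of its local conserved charge
$Q=[{\cal B},[{\cal B},{\cal H}_{\rm ref}]]$. Here
${\cal B}=\sum_jj\,h_{j,j+1}$ is the boost operator built from the bond terms
of ${\cal H}_{\rm ref}$\cite{gm}. The one-magnon eigenvalue of $Q$ is
proportional to $(E\,d/dk)^2E$, that is, to $(k^2-\mu^2)(3k^2-\mu^2)$ at
leading order, so the two adjustments suffice. Being cubic in the bond
terms, $Q$ obeys the same counting of $z$ indices. It enters only to first
order, and it leaves the eigenstates unchanged because it commutes with
${\cal H}_{\rm ref}$. Hence it changes neither $x_p$ nor the magnon phase
shift. After this step the effective Hamiltonian of (\ref{Hf}) exceeds that
of the reference chain by
\be
\label{dh}
\delta h=S^2\left[c_1\mu^4u^2+c_2\mu^2u\,{\bf n}'^2+c_3\mu^2z'^2
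+c_4({\bf n}'^2)^2\right].
\ee

The four numbers $c_i$ follow from two-magnon scattering. Introduce the
boson field $\psi=\sqrt{S(1-z)}\,e^{i\phi}$, in terms of which
\[
h_0=S|\psi'|^2-S\mu^2|\psi|^2+\tfrac12\mu^2|\psi|^4
+\tfrac14\left(\psi^{*2}\psi'^2+{\rm c.c.}\right)+O(\psi^6).
\]
Take $\psi$ to be a sum of two plane waves with amplitudes $\psi_{1,2}$ and
momenta $K\pm p$, and let $V$ be the coefficient of $|\psi_1\psi_2|^2$ in the
energy density. Then $h_0$ gives $V=2U$, where
\be
U=\mu^2-K^2+p^2 .
\ee
To lowest order $u=2|\psi|^2/S$, ${\bf n}'^2=2|\psi'|^2/S$ and
$z'=-(|\psi|^2)'/S$, so (\ref{dh}) adds
\be
\label{dV}
\delta V=16c_1\mu^4+16c_2\mu^2K^2+8c_3\mu^2p^2+16c_4(K^2-p^2)^2 .
\ee
Throughout we use analytic regularization, in which integrals of pure powers
vanish. Above the polarized state only ladder diagrams then survive, and the
principal parts of their loops are zero. Consequently the relative wave
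function $\cos(p|r|+\theta)$ obeys the same relation as for a contact
potential,
\be
\label{K}
V=-8Sp\tan\theta .
\ee
The quartic term of $E(k)$ corrects (\ref{K}) in the same way for both
chains and drops out of their difference.

On the lattice the two-magnon problem is exactly solvable for any
$S$\cite{wortis}. For the state
$\sum_{j,l}e^{iK(j+l)}w(|j-l|)S^-_jS^-_l|\!\uparrow\rangle$, with energy
$E(K+p)+E(K-p)$, the Schr\"odinger equation of (\ref{Hf}) reads
\begin{multline}
2S\cos K\left[2\cos p\;w(\ell)-w(\ell+1)-w(\ell-1)\right]\\
+\delta_{\ell,1}\left[\cos K\;w(0)-\cos\mu\;w(1)\right]=0 ,
\end{multline}
for $\ell\ge0$, with $w(-1)=w(1)$. Put $w(\ell)=\cos(p\ell+\theta)$ for
$\ell\ge1$. The equation at $\ell=0$ gives $w(0)=w(1)/\cos p$, and the one at
$\ell=1$ then gives
\be
\label{theta}
\tan\theta=-\frac{\cos K-\cos\mu\cos p}
{\sin p\,\left[(2S-1)\cos K/\cos p+\cos\mu\right]} .
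\ee
This also holds for $S=1/2$, where $w(0)$ drops out of the equation at
$\ell=1$. Counting $K$, $p$ and $\mu$ as being of the same order, we have
\begin{align*}
\frac p{\sin p}(\cos K-\cos\mu\cos p)
&=\frac U2+\frac{U^2-2\mu^2U-4\mu^2p^2}{24}+\dots,\\
(2S-1)\frac{\cos K}{\cos p}+\cos\mu
&=2S\left[1-\frac{\mu^2}2+\frac{(1-a)U}2+\dots\right].
\end{align*}
The phase shift of the reference chain is (\ref{theta}) with $S=1/2$ and with
$K,p,\mu$ multiplied by $a$. Up to terms of sixth order, eq.~(\ref{K}) thus
gives
\begin{align}
V&=2U+\tfrac16\left(U^2+4\mu^2U-4\mu^2p^2\right)-(1-a)U^2,\label{V}\\
V_{\rm ref}&=2U+\tfrac16a^2\left(U^2+4\mu^2U-4\mu^2p^2\right).\label{Vref}
\end{align}
The difference has the form (\ref{dV}), as it must. With $A=1-a^2$ and
$B=1-a$ we read off
\be
\label{c}
c_1=\frac{5A-6B}{96},\quad c_2=\frac{2B-A}{16},\quad
c_3=\frac{A-6B}{24},\quad c_4=\frac{A-6B}{96}.
\ee

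We now calculate $e(M,q)$ for $h_0+\delta h$. Consider the state with
constant $z=M/S$ and $\phi'=q$, and write
\[
s=q^2,\qquad \kappa=\mu^2-s,\qquad P=c_1\mu^4+c_2\mu^2s+c_4s^2 .
\]
Its classical energy density is $S^2(-\kappa u/2+u^2P)$. The second
derivatives of $(h_0+\delta h)/S^2$ with respect to $z$, $z'$ and $\phi'$ are,
respectively,
\begin{align*}
\alpha_1&=\kappa+(8-12u)P,\\
\alpha_2&=u^{-1}+2(c_2+c_3)\mu^2+4c_4s,\\
\alpha_3&=u+u^2(2c_2\mu^2+12c_4s).
\end{align*}
The only nonzero mixed derivative, in $z$ and $\phi'$, produces a Doppler
shift that is odd in $k$ and does not affect the zero-point energy. Apart
from this shift the frequencies are
$\omega_k=S|k|\sqrt{\alpha_3(\alpha_1+\alpha_2k^2)}$. In our regularization
$\int_0^\infty k\sqrt{k^2+b^2}\,dk=-b^3/3$, and hence
\be
\int\frac{dk}{4\pi}\,\omega_k
=-\frac S{6\pi}\,\frac{\alpha_1^{3/2}\alpha_3^{1/2}}{\alpha_2}.
\ee
To first order in the $c_i$ the function $W=-2e/S^2$ is therefore
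\begin{align}
W&=\kappa u-2u^2P+\frac g{3\mu}(\kappa u)^{3/2}(1+\Gamma),\\
\Gamma&=(12-18u)\frac P\kappa-u\left[(c_2+2c_3)\mu^2-2c_4s\right].
\end{align}
At $M=q=0$, that is at $u=1$ and $s=0$, we have $e_{MM}=W_u$ and
$e_{qq}=-S^2W_s$, where
\begin{align*}
W_u&=\mu^2\left[1-4c_1\mu^2+\tfrac12g(1+\Gamma)+\tfrac13g\,\Gamma_u\right],
&\Gamma_u&=-(18c_1+c_2+2c_3)\mu^2,\\
-W_s&=1+2c_2\mu^2+\tfrac12g(1+\Gamma)-\tfrac13g\mu^2\Gamma_s,
&\Gamma_s&=-6c_1-6c_2+2c_4 .
\end{align*}
Inserting these in (\ref{xe}), we obtain the change of the exponent caused by
$\delta h$:
\be
\label{dx}
\frac{\delta x_p}{x_p}=-\mu^2\left[2c_1+c_2
+g\Big(3c_1+\frac{2c_2+c_3-c_4}3\Big)\right]+O(\mu^4).
\ee
The remainder contains two loops with one insertion of $\delta h$, terms of
second order in the lattice corrections, and operators of the next order.
The contributions of the four terms of (\ref{dh}) are collected in table 1.
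With the values (\ref{c}) the bracket in (\ref{dx}) becomes
\[
\frac A{24}+g\Big(\frac A8-\frac B6\Big)
=\frac{1-a^2}{24}-\frac g{24}(1-a)(1-3a),
\]
which is the result (\ref{main}).

Two independent checks are available. The first is the integrable spin-$S$
chain\cite{kr}, taken with the ferromagnetic sign and with $\gamma=\mu/2S$.
Its magnons have rapidities $\beta$ defined by
$\tan(k/2)=\tan(\mu/2)\tanh\beta$, and they scatter with
\[
\tan\theta=-\tan\gamma\,\coth(\beta_1-\beta_2)
=-\frac{\tan\gamma}{\sin\mu}\,\frac{\cos K-\cos\mu\cos p}{\sin p}.
\]
As a function of rapidity this is the spin-1/2 phase shift, and at $M=0$ the
rapidities again fill the real line. The dressed charge\cite{kbi} is then the
same as for spin 1/2, and $x_p=\gamma/2\pi$ exactly. So (\ref{dx}) has to
vanish for this chain, although $\delta h$ does not. Expanding its phase shift
gives $V-V_{\rm ref}=A(U^2-4\mu^2p^2)/6$, and hence the coefficients in the
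last column of table 1. Both the classical and the one-loop term of
(\ref{dx}) do cancel, for every $S$.

The second check is linear spin-wave theory for (\ref{Hf}) on the lattice,
which uses neither the reference chain nor any regularization. About the
state with constant $z$ and $q$ it gives
\be
e=-S^2\cos q+(\cos q-\cos\mu)M^2+S\cos q\;F(y)+O(S^0),
\ee
where $y=u(1-\cos\mu/\cos q)$ and, with $\tau^2=y/(2-y)$,
\begin{align*}
F(y)&=\frac1\pi\int_0^\pi\sqrt{(1-\cos k)(1-\cos k+y\cos k)}\,dk-1\\
&=\frac2\pi\left[\frac\tau{\sqrt{1+\tau^2}}
+\frac{\arccos\tau}{\sqrt{1-\tau^4}}\right]-1
=-\frac{(2y)^{3/2}}{6\pi}+O(y^2).
\end{align*}
Let $\epsilon=1-\cos\mu$, and evaluate $F$ and its derivative $F'$ at
$y=\epsilon$. Then $e_{MM}=2\epsilon(1-F'/S)$ and
$e_{qq}=S^2-S[F+(1-\epsilon)F']$, so that
\be
x_p=\frac{\sin(\mu/2)}{2\pi S}
\left[1+\frac{F-\epsilon F'}{2S}+O(S^{-2})\right].
\ee
For small $\mu$ this is
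$(\mu/4\pi S)[1-\mu^2/24+\mu^3/24\pi S+\dots]$. It reproduces all the terms of
order $S^0$ and $S^{-1}$ in the bracket of (\ref{main}).

For spin 1 the corrections in (\ref{one}) amount to about $1.4\%$ at
$\lambda=-0.8$, small enough for (\ref{conj}) to have passed finite-size
tests. At $\lambda=0$ the expansion is no longer controlled. Truncated as in
(\ref{one}), it gives $2x_p\approx0.228$ there. The series omits phase slips,
which raise the exponent as the scale grows, so this number should be compared
with short chains. The estimates of $x^{(s)}_1$ in ref.~\cite{ma} are $0.2365$
for $L=8$ and $0.2387$ for $L=48$. The negative sign of our corrections
suggests why they approach $1/4$ from below, but this last remark is only an
indication.

To conclude, the Alcaraz-Moreo formula is exact for the integrable spin-$S$
chain but not for the XXZ chain (\ref{H}) with $S>1/2$. Near the ferromagnetic
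point it must be replaced by (\ref{main}), which determines all the bulk and
surface dimensions (\ref{xnm}) through order $\mu^3$ relative to the leading
term. We have neither changed nor proved the value $\lambda_c=0$ found for
spin 1 in ref.~\cite{ma}. That value rests on the hidden symmetry of
ref.~\cite{khn} together with the numerical evidence, and it does not confirm
the conjectured exponents.

\newpage
\noindent{\Large Table Caption}
\vspace{0.5cm}

\noindent Table 1 - The four terms of $\delta h/S^2$ in eq.~(\ref{dh}). The
second and third columns give, per unit coefficient $c_i$, their contributions
to the two-magnon amplitude (\ref{dV}) and to the exponent (\ref{dx}). The last
two columns give $c_i$ for the chain (\ref{H}) and for the integrable spin-$S$
chain. Here $g=\mu/\pi S$, $A=1-1/(4S^2)$ and $B=1-1/(2S)$.
\vspace{1cm}

\noindent{\Large Table 1}
\vspace{0.5cm}

\noindent
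\begin{tabular}{||l|l|l|l|l||} \hline
term & $\delta V$ & $-\delta x_p/(\mu^2x_p)$ & XXZ chain & integrable \\ \hline
$\mu^4u^2$ & $16\mu^4$ & $2+3g$ & $(5A-6B)/96$ & $A/96$ \\
$\mu^2u\,{\bf n}'^2$ & $16\mu^2K^2$ & $1+2g/3$ & $(2B-A)/16$ & $-A/48$ \\
$\mu^2z'^2$ & $8\mu^2p^2$ & $g/3$ & $(A-6B)/24$ & $-A/24$ \\
$({\bf n}'^2)^2$ & $16(K^2-p^2)^2$ & $-g/3$ & $(A-6B)/96$ & $A/96$ \\ \hline
\end{tabular}
\end{document}
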